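\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proofclaim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\T{{\mathbb T}}
\def\E{{\mathbb E}}
\def\slow{{\mathbb S}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\load}{load}

\title{Embedding planar graphs into their optimal hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
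We prove that a planar graph of bounded degree on $n$ vertices embeds into the hypercube of dimension $\lceil \log_2 n\rceil$ with bounded dilation and bounded congestion. For maximum degree $\Delta$ the dilation is $O(\log\Delta)$, which is best possible, and the same holds in every proper minor-closed class. This extends results of Bhatt, Chung, Leighton and Rosenberg on trees, of Chan on grids, and of Heun and Mayr on graphs of bounded treewidth. The proof adapts the \textit{diaries} used by Buyalo, Dranishnikov and Schroeder and by Nairne to embed groups into products of binary trees. One diary takes the graph into such a product, and a second spreads the image evenly over the hypercube.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}

\section{Introduction}

\subsection{Results}

An \textit{embedding} of a graph $G$ into the hypercube $Q_m=\{0,1\}^m$ sends the vertices of $G$ to distinct vertices of $Q_m$, and each edge to a path joining the images of its ends. Its \textit{dilation} is the greatest length of such a path, and its \textit{congestion} is the greatest number of these paths through one edge of $Q_m$. If $G$ has $n$ vertices then $Q_{\lceil\log n\rceil}$, the smallest hypercube with room for $G$, is its \textit{optimal hypercube}. Our aim is the following theorem.

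\begin{theorem}[Main theorem]\label{thm.main}
There is a constant $C$ such that, for all $\Delta\geq 2$, every planar graph of maximum degree at most $\Delta$ embeds into its optimal hypercube with dilation at most $C\log\Delta$ and congestion at most $\Delta^C$. The same holds for the graphs of any proper minor-closed class, with $C$ depending on the class.
\end{theorem}

For example, the vertices of a cubic planar graph of order $2^m$ can be put in bijection with the binary strings of length $m$ so that neighbours differ in a bounded number of places.

Embeddings of this kind have been studied since the 1980s, because they allow a hypercube network to simulate another network with constant slowdown (see \cite[Chapter 3]{LEI}). The closest predecessors of Theorem~\ref{thm.main} are the three results below \cite{BCLR,CHAN,HM}.

\begin{theorem}[Bhatt--Chung--Leighton--Rosenberg]
A binary tree on $n$ vertices embeds into a hypercube on $O(n)$ vertices with bounded dilation and congestion.
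\end{theorem}

\begin{theorem}[Chan]
A two-dimensional rectangular grid embeds into its optimal hypercube with dilation at most $2$.
\end{theorem}

\begin{theorem}[Heun--Mayr]\label{thm.HM}
A graph of maximum degree $\Delta\geq2$ and treewidth $w$ embeds into its optimal hypercube with dilation $O(\log(\Delta w))$.
\end{theorem}

This work left open whether all planar graphs of bounded degree can be embedded with bounded dilation. To my knowledge the problem has remained open since, even if a hypercube on $O(n)$ vertices is allowed and congestion is ignored. A planar graph can have treewidth of order $\sqrt n$, and then Theorem~\ref{thm.HM} gives nothing better than the diameter of the hypercube. The recent adjacency labelling schemes for planar graphs \cite{DEG,ROT} also name vertices by short binary strings, but they use more than $\log n+O(1)$ bits and address a different requirement: adjacency must be decidable from the names, whereas we need neighbours to have nearly equal names.

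We deduce Theorem~\ref{thm.main} from a strengthening of Theorem~\ref{thm.HM}. Treewidth is replaced by \textit{layered} treewidth (Definition~\ref{def.ltw}), which is at most $3$ for planar graphs, and a polylogarithmic factor comes for free.

\begin{theorem}\label{thm.layered}
For each $a\in\N_0$ there is a constant $C$ with the following property. Suppose $G$ has $n\geq 2$ vertices, maximum degree at most $\Delta$, and layered treewidth at most $w(\log n)^a$, where $\Delta\geq2$ and $w\geq1$ are integers. Then $G$ embeds into its optimal hypercube with dilation at most $C\log(\Delta w)$ and congestion at most $(\Delta w)^C$.
\end{theorem}

\begin{remark}
The order $\log\Delta$ is optimal whenever $3\leq\Delta<n$. There is a tree on $n$ vertices of maximum degree at most $\Delta$ and radius at most $\lceil \log n/\log(\Delta-1)\rceil$. Its image fills more than half of the optimal hypercube, and so contains two antipodal vertices. Hence the dilation is at least $\frac14\log(\Delta-1)$.
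\end{remark}

Theorem~\ref{thm.layered} rests in turn on the next result, which says that a product of binary trees can be folded onto a hypercube so as to fit any given finite subset. The \textit{multiplicity} of a map is the size of its largest fibre.

\begin{theorem}\label{thm.fold}
For all $K,a\in\N$ there is a constant $C$ with the following property. Let $m,L,\Delta\in\N$ and let $G$ have at most $2^m$ vertices and maximum degree at most $\Delta$. Suppose $G$ has an $L$-Lipschitz map of multiplicity at most $m^a$ into a product of $K$ binary trees. Then $G$ embeds into $Q_m$ with dilation at most $CL$ and congestion at most $2^{CL}\Delta$.
\end{theorem}

Known embeddings from coarse geometry can be fed into this theorem.

\begin{corollary}\label{cor.examples}
In each of the following families, every graph embeds into its optimal hypercube with dilation and congestion bounded in terms of the family alone:
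\begin{enumerate}
\item the finite subgraphs of a fixed Cayley graph of a finitely generated group which is hyperbolic, or relatively hyperbolic with respect to virtually abelian subgroups;
\item the graphs whose balls of radius $s$ have at most $s^\rho$ vertices for all $s\geq2$, for fixed $\rho$;
\item the $1$-skeleta of simplicial meshes in $\R^d$ of aspect ratio at most $\alpha$, for fixed $d\geq 2$ and $\alpha$.
\end{enumerate}
\end{corollary}

\subsection{Ideas}

Our starting point is Nairne's theory of \textit{diaries} and \textit{linear statistics} \cite[Section 4]{NAI}, which develops \textit{Alice's Diary} of Buyalo, Dranishnikov and Schroeder \cite{BDS}. Alice may write only boundedly many letters a day. She can nevertheless record an unbounded piece of information, provided that the number of days available is proportional to its length. Nairne uses this to replace trees of infinite valence by binary trees. We use the principle twice, although we do not need his criteria themselves.

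\subsubsection{A diary of names}

In a slab of $O(\log n)$ consecutive layers of a planar graph, the vertices can be given names of length $O(\log n)$ that vary slowly along edges. The names in two overlapping slabs are unrelated, so switching between them at once would cost $\log n$. Instead each layer counts as a day, on which Alice writes a few more letters of the new name. This gives a Lipschitz map of multiplicity $O(\log n)$ into a product of two binary trees. The use of overlapping slabs goes back to Baker \cite{BAK}.

\subsubsection{A circular diary}

A hypercube is a diary with a fixed number of pages. As Alice walks down a tree she writes one random letter a day, and when she runs out of pages she overwrites the oldest. Among other things she then always holds the last $j$ letters, which is the basic example of a linear statistic. Only exponentially many histories branch off in the last $j$ days, so these letters are enough to keep the histories apart. Adding up the diaries of the factors spreads any finite subset of a product of trees almost evenly.

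Random bits placed cyclically according to depth were used for a single tree by Leighton, Newman, Ranade and Schwabe \cite{LNRS}, and adding independent hashes of the coordinates is the idea of tabulation hashing \cite{PT}. The remaining unevenness is removed with Hall's theorem and Hamming codes. Such codes were applied to hypercube embeddings by Aiello and Leighton \cite{AL}.

\subsection{Questions}

Some hypothesis beyond bounded degree is needed, since expanders require dilation of order $\log n$ in their optimal hypercubes. I do not know whether small separators are enough.

\begin{question}
Fix $\Delta$, $c$ and $\epsilon>0$. Suppose $G$ has maximum degree at most $\Delta$ and each $k$-vertex subgraph of $G$ has treewidth at most $ck^{1-\epsilon}$. Does $G$ embed into its optimal hypercube with bounded dilation?
\end{question}

Our bound on the congestion has not been optimised.

\begin{question}
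Can the congestion in Theorem~\ref{thm.main} be made $O(\Delta)$ while the dilation remains $O(\log\Delta)$?
\end{question}

\subsection{Outline of the proof of the main theorem}

Let $G$ be planar of bounded degree, with optimal hypercube $Q_m$.

\begin{enumerate}
\item[(Step 1)] We cover $G$ by two families of slabs, each of treewidth $O(m)$, and name the vertices of each family by binary words (Lemma~\ref{lem.names}).
\item[(Step 2)] The diary of names gives a Lipschitz map of multiplicity $O(m)$ from $G$ into a product of binary trees (Proposition~\ref{prop.namediary}).
\item[(Step 3)] We regard $Q_m$ as a smaller hypercube $Q_\ell$ with $M=2^{m-\ell}$ mutually close \textit{slots} at every vertex, where $M$ is at least a large power of $m$ (Section~\ref{sec.paths}).
\item[(Step 4)] The circular diary maps the product of trees to $Q_\ell$. Once $G$ is padded to have $2^m$ vertices, each vertex of $Q_\ell$ receives $(1\pm1/m)M$ of them (Proposition~\ref{prop.loads}).
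\item[(Step 5)] We move each vertex by at most one step so that all these numbers become exactly $M$, and then we fill the slots.
\end{enumerate}

\tableofcontents

\section{Definitions and conventions}

\subsection{Numbers and graphs}

We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. Logarithms are to base $2$. The graph $G$ is always finite, with vertex set $V$, and $G[U]$ is the subgraph induced by $U\subseteq V$. A map from $V$ to a metric space is \textit{$L$-Lipschitz} on $G$ if adjacent vertices have images at distance at most $L$.

We identify $Q_m$ with the vector space $\F_2^m$. The \textit{weight} of a vector is its number of non-zero coordinates.

A \textit{walk} of length $k$ is a sequence of $k+1$ vertices, consecutive ones being equal or adjacent. Each term of the sequence is a \textit{visit}. Every walk contains a path with the same ends, so it is enough to construct walks.

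\subsection{Words and trees}

\begin{notation}
The rooted binary tree $\T$ has as its vertices the finite words on $\{0,1\}$, and its root is the empty word $\emptyset$. We write $u|_j$ for the first $j$ letters of $u$, or for $u$ itself if it has fewer than $j$ letters. Products of trees are Cartesian products of graphs, so they carry the $L^1$ metric.
\end{notation}

The map $u\mapsto u|_j$ does not increase distances. Therefore
\begin{equation}\label{eq.trunc}
d(u|_j,u'|_{j'})\leq d(u,u')+|j-j'|.
\end{equation}

\begin{lemma}\label{lem.tie}
If $G$ has an $L$-Lipschitz map into $\T^K$ of multiplicity at most $2^jP$, where $j,P\in\N$, then it has an $(L+2j)$-Lipschitz map into $\T^{K+1}$ of multiplicity at most $P$.
\end{lemma}

\begin{proof}
Split each fibre into $2^j$ classes of size at most $P$, index the classes by words of length $j$, and use the index as the last coordinate.
\end{proof}

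\subsection{Three classical facts}

We use Hall's marriage theorem. We use K\H{o}nig's theorem, that the edges of a bipartite multigraph of maximum degree at most $k$ can be partitioned into $k$ matchings. Finally, we use the edge-isoperimetric inequality \cite{HAR}: at least $|Y|$ edges leave any set $Y\subseteq Q_\ell$ with $|Y|\leq 2^{\ell-1}$. Writing $N[Y]$ for the set of vertices within distance $1$ of $Y$, it follows that
\begin{equation}\label{eq.iso}
|N[Y]|\geq(1+1/\ell)|Y|\qquad\text{whenever }|Y|\leq2^{\ell-1}.
\end{equation}

\section{Background on treewidth}

\subsection{Layered treewidth}

A \textit{tree decomposition} of $G$ assigns a \textit{bag} of vertices of $G$ to each node of a tree. The ends of each edge must share a bag, and the nodes whose bags contain a given vertex must form a non-empty subtree. The treewidth of $G$ is less than $w$ if there is a tree decomposition whose bags have size at most $w$.

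\begin{definition}\label{def.ltw}
A \textit{layering} of $G$ is a $1$-Lipschitz map $\lambda:V\to\Z$, and its fibres are \textit{layers}. The graph has \textit{layered treewidth} at most $w$ if it has a layering and a tree decomposition such that each bag has at most $w$ vertices in each layer.
\end{definition}

All that we need to know about minor-closed classes is contained in the next two theorems, from \cite{DMW} and \cite{DEMWW} respectively.

\begin{theorem}[Dujmovi\'c--Morin--Wood]\label{thm.DMW}
Planar graphs have layered treewidth at most $3$.
\end{theorem}

\begin{theorem}[Dujmovi\'c--Esperet--Morin--Walczak--Wood]\label{thm.DEMWW}
For every proper minor-closed class there is a constant $c$ such that each graph in the class with maximum degree at most $\Delta$, where $\Delta\geq1$, has layered treewidth at most $c\Delta$.
\end{theorem}

\subsection{Naming the vertices of a graph of small treewidth}

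The arguments of this subsection are standard; compare the decompositions in \cite{BCLR,HM} and the tree-partitions in \cite{DO}. We include proofs in order to have the exact form that we need.

\begin{lemma}\label{lem.sep}
Suppose $G$ has treewidth less than $w$. Given $Y\subseteq V$ and $q\in\N$, there is a set $Z$ of at most $qw$ vertices such that each component of $G-Z$ contains at most $|Y|/q$ vertices of $Y$.
\end{lemma}

\begin{proof}
Root a tree decomposition with bags of size at most $w$. While more than $|Y|/q$ vertices of $Y$ remain, choose a node, as far from the root as possible, such that the bags of its subtree contain more than $|Y|/q$ of the remaining vertices of $Y$. Add its bag to $Z$ and discard all vertices in the bags of its subtree. There are at most $q$ rounds. A component of $G-Z$ either survives to the end, or is discarded in a single round and lies in the bags of the subtree of one child of the chosen node. In both cases it has at most $|Y|/q$ vertices of $Y$.
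\end{proof}

\begin{lemma}\label{lem.names}
Suppose $G$ has at most $2^m$ vertices, maximum degree at most $\Delta$ and treewidth less than $w$. Let $\kappa=\lceil\log(8\Delta)\rceil$. Then there is a $\kappa$-Lipschitz map $g:V\to\T$ of multiplicity at most $64\Delta^2w$ whose values are words of length at most $\kappa m$.
\end{lemma}

\begin{proof}
Put $\rho=32\Delta^2w$. We prove by induction on $m$ that $g$ can moreover be chosen to send any given set $R$ of at most $\rho$ vertices to $\emptyset$. The case $m=0$ is trivial.

Apply Lemma~\ref{lem.sep} to $V$ with $q=4$, and to the set of neighbours of $R$ with $q=4\Delta$. Let $Z$ be the union of the two resulting sets, so $|Z|\leq8\Delta w$ and $|R\cup Z|\leq2\rho$. Let $R'$ consist of the vertices outside $R\cup Z$ which have a neighbour in $R\cup Z$. Then $|R'|\leq2\Delta\rho$.

Call a set \textit{small} if it has at most $|V|/4$ vertices, of which at most $\rho/2$ are in $R'$. Each component of $G-(R\cup Z)$ is small, since it contains at most $\Delta\rho/(4\Delta)=\rho/4$ neighbours of $R$ and at most $\Delta|Z|\leq\rho/4$ neighbours of $Z$. Starting from the components, merge two small sets for as long as this is possible. We obtain sets $V_1,\dots,V_k$, with no edges between them, such that $|V_i|\leq2^{m-1}$ and $|V_i\cap R'|\leq\rho$. At most one of them is small, so $k\leq1+3+4\Delta\leq2^\kappa$.

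Choose distinct words $u_1,\dots,u_k$ of length $\kappa$. By induction there is a suitable map $g_i$ on $G[V_i]$ which sends $V_i\cap R'$ to $\emptyset$. Set $g(v)=\emptyset$ for $v\in R\cup Z$, and let $g(v)$ be the concatenation $u_ig_i(v)$ for $v\in V_i$. An edge from $R\cup Z$ to $V_i$ ends in $R'$, so its ends are sent to $\emptyset$ and $u_i$. Hence $g$ is $\kappa$-Lipschitz. Its multiplicity is at most $2\rho$ and its values have length at most $\kappa m$.
\end{proof}

\section{Diaries}

\subsection{The diary of names}

Imagine that every vertex in a region $U$ has a name, and that Alice walks into $U$ from outside. After $j$ days she has had time to write down $\kappa j$ letters. The next proposition says that if each vertex is far enough inside one of the regions, then her diaries together almost determine where she is.

\begin{proposition}\label{prop.namediary}
Let $m,\kappa\in\N$ and $U_1,\dots,U_K\subseteq V$. For each $i$, let $g_i:U_i\to\T$ be $\kappa$-Lipschitz on $G[U_i]$, with multiplicity at most $P$ and values of length at most $\kappa m$. Suppose that for each $v\in V$ there is an $i$ with $d_G(v,V\setminus U_i)\geq m$. Then $G$ has a $2K\kappa$-Lipschitz map into $\T^K$ of multiplicity at most $KP$.
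\end{proposition}

\begin{proof}
Let $\tau_i(v)=\min(m,d_G(v,V\setminus U_i))$ and define $F=(F_1,\dots,F_K)$ by
\[
F_i(v)=\begin{cases} g_i(v)|_{\kappa\tau_i(v)} & v\in U_i\\ \emptyset & v\notin U_i.\end{cases}
\]
Consider an edge $uv$. If both ends are in $U_i$ then $d(F_i(u),F_i(v))\leq2\kappa$ by \eqref{eq.trunc}. If only $u$ is in $U_i$ then $\tau_i(u)=1$ and the distance is at most $\kappa$. If neither is then the distance is $0$. So $F$ is $2K\kappa$-Lipschitz.

Each $v$ has an index $i$ with $\tau_i(v)=m$, and for that index $F_i(v)=g_i(v)$. Hence the fibre of $F$ over $(x_1,\dots,x_K)$ is contained in $\bigcup_i g_i^{-1}(x_i)$.
\end{proof}

\subsection{The circular diary}

Fix $K,\ell\in\N$. We first give Alice $K$ days between consecutive forks in the tree.

\begin{definition}
The \textit{slow tree} $\slow$ is obtained from $\T$ by subdividing each edge into $K$ edges and attaching an infinite ray of ancestors to the root. We write $x^{(j)}$ for the $j$'th ancestor of $x\in\slow$, with $x^{(0)}=x$. The height $\hgt(x)\in\Z$ is $0$ at $\emptyset$ and increases by $1$ from parent to child.
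\end{definition}

We regard the vertices of $\T$ as vertices of $\slow$. Branching occurs only at heights divisible by $K$, so a vertex of $\slow$ has at most $2^{\lceil j/K\rceil}\leq2^{1+j/K}$ descendants at distance $j$.

\begin{definition}
Let $\xi(k,x)\in\F_2$, for $1\leq k\leq K$ and $x\in\slow$, be independent uniform random variables, which we call \textit{letters}. Index the standard basis $(e_i)$ of $\F_2^\ell$ by the integers modulo $\ell$. The \textit{circular diary} is the random map $D:\slow^K\to Q_\ell$ given by
\[
D(z_1,\dots,z_K)=\sum_{k=1}^K\sum_{j=0}^{\ell-1}\xi\bigl(k,z_k^{(j)}\bigr)\,e_{\hgt(z_k)-j}.
\]
We say that $z=(z_1,\dots,z_K)$ \textit{consults} the $K\ell$ random variables appearing in this sum.
\end{definition}

When $z_k$ is replaced by one of its children, one term enters the sum and one leaves, and both are multiples of the same basis vector. Thus $D$ is always $1$-Lipschitz.

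We need to measure how much of a point's recent history is new.

\begin{definition}
Let $z\in\slow^K$ and let $U$ be a finite subset of $\slow^K$. The \textit{novelty} $\nu(z\mid U)$ is the largest $j\in\{0,\dots,\ell\}$ with the following property: for some $k$, none of the $j$ letters $\xi(k,z_k^{(0)}),\dots,\xi(k,z_k^{(j-1)})$ is consulted by a point of $U$.
\end{definition}

\begin{lemma}\label{lem.prob}
Let $y\in Q_\ell$. Conditionally on the letters consulted by the points of $U$, the probability that $D(z)=y$ is at most $2^{-\nu(z\mid U)}$. If $\nu(z\mid U)=\ell$ then it is exactly $2^{-\ell}$.
\end{lemma}

\begin{proof}
Let $j=\nu(z\mid U)$, and condition on every letter except the $j$ letters in the definition of novelty. These are added to $j$ different coordinates of $D(z)$. So $D(z)$ is uniformly distributed on a subcube of dimension $j$.
\end{proof}

\begin{lemma}\label{lem.count}
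If $|U|\leq t$ then
\[
\sum_{z\,:\,\nu(z\mid U)<\ell}2^{-\nu(z\mid U)}\leq\ell(2t\ell^2)^K.
\]
\end{lemma}

\begin{proof}
Suppose $\nu(z\mid U)=j<\ell$. Then, for every $k$, the vertex $z_k$ is a descendant at distance at most $j$ of some $x$ such that $\xi(k,x)$ is consulted by a point of $U$. There are at most $t\ell$ such $x$, and each has at most $(j+1)2^{1+j/K}\leq2\ell\,2^{j/K}$ descendants within distance $j$. So at most $(2t\ell^2)^K2^j$ points have novelty $j$. Now sum over $0\leq j<\ell$.
\end{proof}

\subsection{Equidistribution}

We now show that the circular diary spreads every finite family of points evenly. It is important that the estimate is two-sided.

\begin{proposition}\label{prop.loads}
Let $W$ be a finite set, let $Z:W\to\slow^K$ have multiplicity at most $P$, and let $t\in\N$ be even. Put
\[
\mu=2^{-\ell}|W|,\qquad B=P\ell(2t\ell^2)^K,\qquad\theta=\frac1{K+1}.
\]
Then, with probability at least $1-2^{\ell-t}$, every $y\in Q_\ell$ satisfies
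\[
\Bigl|\,|(D\circ Z)^{-1}(y)|-\mu\,\Bigr|\leq8tB^\theta(\mu+B)^{1-\theta}.
\]
\end{proposition}

\begin{proof}
Fix $y$. Let $I_v$ be the indicator of the event $D(Z(v))=y$, let $X=\sum_{v\in W}I_v$ and let $p=2^{-\ell}$. Then
\begin{equation}\label{eq.moment}
\E(X-\mu)^t=\sum_{(v_1,\dots,v_t)\in W^t}\E\prod_{i=1}^t(I_{v_i}-p).
\end{equation}
Given a tuple $(v_1,\dots,v_t)$, write $z_i=Z(v_i)$. If $\nu(z_i\mid\{z_j:j\neq i\})=\ell$ for some $i$, then the corresponding term of \eqref{eq.moment} vanishes by Lemma~\ref{lem.prob}. Call the other tuples \textit{tangled}.

For a linear order $\prec$ on $\{1,\dots,t\}$, write $\nu_i=\nu(z_i\mid\{z_j:j\prec i\})$. We first show that every tangled tuple has an order $\prec$ and a set $J\subseteq\{1,\dots,t\}$ such that
\begin{equation}\label{eq.J}
|J|\geq\theta t\qquad\text{and}\qquad\nu_i<\ell\text{ for all }i\in J.
\end{equation}
Indeed, for every $i$ and $k$ there is an index $j(i,k)\neq i$ such that $z_i$ and $z_{j(i,k)}$ consult a common letter of the form $\xi(k,x)$. If $i$ comes after all of $j(i,1),\dots,j(i,K)$ then $\nu_i<\ell$. In a uniformly random order this happens with probability at least $\theta$ for each $i$. So in some order it happens for at least $\theta t$ indices.

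Now fix $\prec$ and $J$. For any tuple, we may apply Lemma~\ref{lem.prob} to the factors one at a time, beginning with the $\prec$-last. Since $p\leq2^{-\nu_i}$, this gives
\[
\Bigl|\E\prod_{i}(I_{v_i}-p)\Bigr|\leq\E\prod_i(I_{v_i}+p)\leq2^t\prod_i2^{-\nu_i}.
\]
We sum this over the tuples satisfying \eqref{eq.J}, again beginning with the $\prec$-last entry. Once the entries preceding $v_i$ are fixed, Lemma~\ref{lem.count} bounds the sum of $2^{-\nu_i}$ over the choices of $v_i$ with $\nu_i<\ell$ by $B$. The choices with $\nu_i=\ell$ contribute at most $\mu$, and they are excluded when $i\in J$. So the total is at most
\[
2^tB^{|J|}(\mu+B)^{t-|J|}\leq\bigl(2B^\theta(\mu+B)^{1-\theta}\bigr)^t.
\]
There are at most $t!\,2^t\leq(2t)^t$ choices of $\prec$ and $J$. Hence
\[
\E(X-\mu)^t\leq\bigl(4tB^\theta(\mu+B)^{1-\theta}\bigr)^t.
\]
As $t$ is even, Markov's inequality shows that the required estimate fails for $y$ with probability at most $2^{-t}$. There are $2^\ell$ choices of $y$.
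\end{proof}

\section{Standard paths in the hypercube}\label{sec.paths}

Throughout this section $m,\ell,r,b\in\N$ satisfy
\begin{equation}\label{eq.params}
m=\ell+rb\qquad\text{and}\qquad r2^b\leq m.
\end{equation}
Let $A=(\F_2^b)^r$ and $M=|A|=2^{m-\ell}$. An element $s=(s_1,\dots,s_r)$ of $A$ is a \textit{slot}, and $s_1,\dots,s_r$ are its \textit{entries}.

\subsection{Slots}

\begin{definition}
The graph $\Gamma$ has vertex set $Q_\ell\times A$. Its edges join $(y,s)$ to $(y',s)$ when $y$ and $y'$ are adjacent, and $(y,s)$ to $(y,s')$ when $s$ and $s'$ differ in exactly one entry.
\end{definition}

A single edge of $\Gamma$ can change $b$ bits at once. Even so, $\Gamma$ fits exactly into $Q_m$ with dilation at most $3$.

\begin{lemma}\label{lem.hamming}
There is a bijection $\Psi:Q_\ell\times A\to Q_m$, and for each edge of $\Gamma$ a \emph{standard path} of length at most $3$ joining the images of its ends, with the following property. For each edge $f$ of $Q_m$, some set of at most four vertices of $\Gamma$ meets every edge of $\Gamma$ whose standard path contains $f$.
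\end{lemma}

\begin{proof}
By \eqref{eq.params} we may label $r(2^b-1)$ of the unit vectors of $\F_2^m$ as $u_{i,\alpha}$, where $1\leq i\leq r$ and $\alpha\in\F_2^b\setminus\{0\}$. Put $u_{i,0}=0$. Let $\sigma:\F_2^m\to A$ be the linear map which kills the unlabelled unit vectors and sends $u_{i,\alpha}$ to the slot with $i$'th entry $\alpha$ and all other entries $0$. On the labelled coordinates this is the syndrome map of $r$ Hamming codes. It is surjective, so its kernel has dimension $\ell$.

For each $\alpha$ of weight at least $2$, fix a decomposition $\alpha=\alpha'+\alpha''$ into non-zero vectors with disjoint supports. Consider all the vectors
\begin{equation}\label{eq.triple}
u_{i,\alpha'}+u_{i,\alpha}+u_{i,\alpha''}
\end{equation}
together with the unlabelled unit vectors. These are $m-rb=\ell$ elements of $\ker\sigma$. They are linearly independent: in a non-empty sum of vectors \eqref{eq.triple}, a term $u_{i,\alpha}$ with $\alpha$ of greatest weight cannot cancel. So they form a basis $c_1,\dots,c_\ell$ of $\ker\sigma$. Define
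\[
\Psi(y,s)=\sum_{j=1}^\ell y_jc_j+\sum_{i=1}^ru_{i,s_i}.
\]
We have $\sigma(\Psi(y,s))=s$, and so $\Psi$ is injective, hence bijective.

Suppose an edge of $\Gamma$ changes $y_j$, where $c_j$ has the form \eqref{eq.triple}. Its standard path starts at the image of the end with $y_j=0$ and adds $u_{i,\alpha'}$, $u_{i,\alpha}$, $u_{i,\alpha''}$ in that order. The ends of any other edge have images at distance at most $2$, and we take any geodesic between them.

Suppose $f$ lies on a standard path. One possibility is that an end of $f$ is an end of the path. Otherwise $f$ is the middle edge of a path of length $3$. In that case the direction of $f$ determines $(i,\alpha)$, and the path starts at $x+u_{i,\alpha'}$ for an end $x$ of $f$. This gives at most four vertices in all.
\end{proof}

\subsection{Moving between slots}

The next lemma is the classical rearrangeability argument for switching networks \cite{BEN}.

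\begin{lemma}\label{lem.benes}
For every permutation $\pi$ of $A$ there are permutations $\mathrm{id}=\pi_0,\pi_1,\dots,\pi_{2r-1}=\pi$ such that $\pi_i(s)$ and $\pi_{i+1}(s)$ always differ in at most one entry.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=1$ being trivial. Call the last $r-1$ entries of a slot its \textit{tail}. Form a bipartite multigraph on two copies of the set of tails, with an edge from the tail of $s$ to the tail of $\pi(s)$ for each $s\in A$. It is $2^b$-regular, so by K\H{o}nig's theorem its edges can be coloured by $\F_2^b$ with each colour class a perfect matching.

First replace the first entry of each $s$ by its colour. Then, within each colour class, permute the tails according to the matching, which takes $2r-3$ steps by induction. Finally, correct the first entry.
\end{proof}

\subsection{Lifting walks}

We can now reduce the construction of an embedding into $Q_m$ to the construction of a well-distributed map into $Q_\ell$.

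\begin{proposition}\label{prop.lift}
Let $\gamma\in\N$ be at least the maximum degree of $G$, and let $\psi:V\to Q_\ell$ have multiplicity at most $M$. Suppose each edge $uv$ of $G$ is given a walk of length at most $\Lambda$ from $\psi(u)$ to $\psi(v)$, and that these walks together visit each vertex of $Q_\ell$ at most $\gamma M$ times. Then $G$ embeds into $Q_m$ with dilation at most $6r(\Lambda+1)$ and congestion at most $24r\gamma$.
\end{proposition}

\begin{proof}
We may assume that the walks are paths, possibly of length $0$. Give distinct slots to the vertices in each fibre of $\psi$. This lifts $\psi$ to an injection $V\to Q_\ell\times A$.

The steps of all the paths form a bipartite multigraph on $Q_\ell$ of maximum degree at most $2\gamma M$. Partition it into $2\gamma M$ matchings and allocate $2\gamma$ matchings to each slot. Lift a step $yy'$ with slot $s$ to the edge of $\Gamma$ from $(y,s)$ to $(y',s)$. Each vertex of $\Gamma$ meets at most $2\gamma$ lifted steps.

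It remains to join up the lifted steps. A visit of a path to $y$ has an \textit{arrival slot}, which is the slot of the preceding step, or the slot of the initial vertex if there is no preceding step. Similarly it has a \textit{departure slot}. For fixed $y$, each slot is the arrival slot of at most $2\gamma+\gamma=3\gamma$ visits, and the departure slot of at most $3\gamma$ visits. By K\H{o}nig's theorem the visits to $y$ split into $3\gamma$ classes, in each of which the map from arrival slots to departure slots extends to a permutation of $A$. Apply Lemma~\ref{lem.benes} to each of these permutations inside $\{y\}\times A$.

We now have walks in $\Gamma$ of length at most $\Lambda+(2r-1)(\Lambda+1)\leq2r(\Lambda+1)$. Each class contributes at most $2r$ visits to any vertex, so each vertex of $\Gamma$ is visited at most $6r\gamma$ times. Apply $\Psi$ and replace the edges of $\Gamma$ by their standard paths. Lengths are multiplied by at most $3$, and by Lemma~\ref{lem.hamming} each edge of $Q_m$ lies on at most $4\cdot6r\gamma$ of the resulting walks.
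\end{proof}

\section{Proof of the main theorem part one: from trees to the hypercube}

In this section we prove Theorem~\ref{thm.fold}. Let $F:V\to\T^K$ be the given map.

\subsection{Choosing the constants}

Put $r=3(a+7K+4)$. If $m<r^2$ then any injection $V\to Q_m$, with edges sent to geodesics, has dilation at most $r^2$ and congestion at most $2^{r^2}\Delta$. So we may assume that $m\geq r^2$, and in particular that $m\geq64$. Define
\[
b=\lfloor\tfrac12\log m\rfloor,\qquad\ell=m-rb,\qquad M=2^{rb},\qquad t=2m,\qquad B=m^a\ell(2t\ell^2)^K,
\]
and let $\theta=1/(K+1)$. Since $rb<r2^b\leq r\sqrt m\leq m$, condition \eqref{eq.params} holds and $1\leq\ell\leq m-1$.

We have $2^b\geq\sqrt m/2\geq m^{1/3}$ and $B\leq m^{a+1}(4m^3)^K\leq m^{a+4K+1}$. Therefore
\[
M\geq m^{a+7K+4}\geq m^{3(K+1)}B\geq(32m^2)^{K+1}B,
\]
and so
\begin{equation}\label{eq.error}
8tB^\theta(M+B)^{1-\theta}\leq32mM(B/M)^\theta\leq M/m.
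\end{equation}

\subsection{Choosing the diary}

Add isolated vertices to $G$ until $|V|=2^m$, and extend $F$ by sending them to distinct points outside its image. The multiplicity of $F$ is still at most $m^a$.

For each edge $e=uv$, choose a geodesic in $\T^K$ from $F(u)$ to $F(v)$. After subdivision it becomes a path $\zeta_e$ in $\slow^K$ of length at most $KL$. Put $\gamma_0=\Delta(3K+1)^L$.

\begin{proofclaim}\label{claim.diary}
The letters of the circular diary can be chosen so that, for every $y\in Q_\ell$,
\begin{enumerate}
\item the number of $v\in V$ with $D(F(v))=y$ lies between $(1-1/m)M$ and $(1+1/m)M$;
\item there are at most $2\gamma_0M$ pairs $(e,z)$ such that $z$ is a vertex of $\zeta_e$ and $D(z)=y$.
\end{enumerate}
\end{proofclaim}

\begin{proof}[Proof of Claim~\ref{claim.diary}]
Apply Proposition~\ref{prop.loads} to $F$, for which $\mu=M$. By \eqref{eq.error}, the first condition holds for all $y$ with probability at least $1-2^{\ell-2m}$.

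Next let $W$ be the set of pairs $(e,z)$ with $z$ a vertex of $\zeta_e$, and let $Z(e,z)=z$. Then $2^{-\ell}|W|\leq\Delta(KL+1)M\leq\gamma_0M$. A point $z$ in the image of $Z$ is either a vertex of $\T^K$ or lies in the interior of a unique subdivided edge of $\T^K$. In both cases there is a vertex $z'\in\T^K$ which lies on every path $\zeta_e$ through $z$. The ends of each such edge $e$ are sent by $F$ into the ball of radius $L$ about $z'$ in $\T^K$, and this ball has at most $(3K+1)^L$ vertices. So $Z$ has multiplicity at most $\gamma_0m^a$.

By Proposition~\ref{prop.loads} and \eqref{eq.error}, with probability at least $1-2^{\ell-2m}$ every fibre of $D\circ Z$ has size at most
\[
\gamma_0M+8t(\gamma_0B)^\theta(\gamma_0M+\gamma_0B)^{1-\theta}\leq\gamma_0M+\gamma_0M/m\leq2\gamma_0M.
\]
The two failure probabilities add up to less than $1$.
\end{proof}

Fix such a choice of letters.

\subsection{Balancing}

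\begin{proofclaim}\label{claim.hall}
There is a map $\psi:V\to Q_\ell$ of multiplicity $M$ such that $d(\psi(v),D(F(v)))\leq1$ for all $v\in V$.
\end{proofclaim}

\begin{proof}[Proof of Claim~\ref{claim.hall}]
For $Y\subseteq Q_\ell$, let $\load(Y)$ be the number of $v$ with $D(F(v))\in Y$. By Hall's theorem, applied with $M$ copies of each vertex of $Q_\ell$, it suffices to show that $\load(Y)\leq M|N[Y]|$ for all $Y$.

If $|Y|\leq2^{\ell-1}$ then Claim~\ref{claim.diary} and \eqref{eq.iso} give
\[
\load(Y)\leq(1+1/m)M|Y|\leq M|N[Y]|.
\]
Otherwise, let $Y'=Q_\ell\setminus N[Y]$. Then $|Y'|\leq2^{\ell-1}$, and since $m\geq\ell+1$ we have
\[
\load(N[Y'])\geq(1-1/m)(1+1/\ell)M|Y'|\geq M|Y'|.
\]
The sets $Y$ and $N[Y']$ are disjoint, and the total load is $2^\ell M$. Hence $\load(Y)\leq2^\ell M-M|Y'|=M|N[Y]|$.
\end{proof}

For each edge $e=uv$, consider the walk in $Q_\ell$ which starts at $\psi(u)$, follows the image of $\zeta_e$ under $D$, and ends at $\psi(v)$. This is indeed a walk because $D$ is $1$-Lipschitz, and its length is at most $KL+2$. By Claims~\ref{claim.diary} and~\ref{claim.hall}, these walks visit each vertex at most $2\gamma_0M+\Delta M\leq3\gamma_0M$ times.

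Proposition~\ref{prop.lift} now embeds $G$ into $Q_m$ with dilation at most $6r(KL+3)$ and congestion at most $72r(3K+1)^L\Delta$. Since $r$ depends only on $K$ and $a$, Theorem~\ref{thm.fold} is proved. \qed

\section{Proof of the main theorem part two: from the graph to trees}

\subsection{Graphs of small layered treewidth}

\begin{proof}[Proof of Theorem~\ref{thm.layered}]
Let $m=\lceil\log n\rceil$ and let $\lambda$ be a layering witnessing the bound on the layered treewidth. Define
\[
U_1=\{v\in V:\lambda(v)\notin4m\Z\},\qquad U_2=\{v\in V:\lambda(v)\notin2m+4m\Z\}.
\]
Each component of $G[U_i]$ meets fewer than $4m$ layers, and so $G[U_i]$ has treewidth less than $4wm^{a+1}$. Let $\kappa=\lceil\log(8\Delta)\rceil$. Lemma~\ref{lem.names} provides maps $g_i:U_i\to\T$ which are $\kappa$-Lipschitz on $G[U_i]$, with values of length at most $\kappa m$ and multiplicity at most $256\Delta^2wm^{a+1}$.

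The distances from $\lambda(v)$ to $4m\Z$ and to $2m+4m\Z$ add up to $2m$. As $\lambda$ is $1$-Lipschitz, each vertex $v$ therefore satisfies $d_G(v,V\setminus U_i)\geq m$ for $i=1$ or $i=2$. By Proposition~\ref{prop.namediary}, there is a $4\kappa$-Lipschitz map $V\to\T^2$ of multiplicity at most $512\Delta^2wm^{a+1}$.

Apply Lemma~\ref{lem.tie} with $j=\lceil\log(512\Delta^2w)\rceil$. We obtain an $L$-Lipschitz map $V\to\T^3$ of multiplicity at most $m^{a+1}$, where $L=4\kappa+2j=O(\log(\Delta w))$. The result follows from Theorem~\ref{thm.fold}, with $K=3$ and exponent $a+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
There is nothing to prove for a graph with one vertex. Otherwise apply Theorem~\ref{thm.layered} with $a=0$. We may take $w=3$ for planar graphs by Theorem~\ref{thm.DMW}, and $w=\lceil c\Delta\rceil$ for a proper minor-closed class by Theorem~\ref{thm.DEMWW}.
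\end{proof}

\subsection{Groups, polynomial growth and meshes}

By a \textit{simplicial mesh} in $\R^d$ we mean a finite geometric simplicial complex which triangulates a $d$-manifold with boundary in $\R^d$. It has \textit{aspect ratio} at most $\alpha$ if each $d$-simplex of diameter $\delta$ contains a ball of radius $\delta/\alpha$.

\begin{proof}[Proof of Corollary~\ref{cor.examples}]
By Lemma~\ref{lem.tie} and Theorem~\ref{thm.fold}, it suffices to show that the graphs in each family have bounded degree and have Lipschitz maps of bounded multiplicity into some $\T^K$, with all constants uniform over the family.

(1) The Cayley graph quasiisometrically embeds into a finite product of binary trees, by \cite{BDS} in the hyperbolic case and by \cite[Theorem 1.1]{NAI} in the relatively hyperbolic case. A quasiisometric embedding of a graph of bounded degree is Lipschitz and has bounded multiplicity.

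(2) The degrees are at most $2^\rho$. Krauthgamer and Lee \cite{KL} prove that such a graph has an injection into $\Z^K$, with $K$ depending only on $\rho$, under which adjacent vertices differ by at most $1$ in each coordinate. The line $\Z$ embeds isometrically into $\T$.

(3) All constants here depend only on $d$ and $\alpha$. The solid angles of the $d$-simplices are bounded below, so boundedly many of them contain a given vertex $v$, and the degrees are bounded. Any two $d$-simplices containing $v$ are joined by a chain of such simplices in which consecutive members share a facet. The edges of one simplex have comparable lengths. So the diameters of all the $d$-simplices containing $v$ are comparable to the largest of them, say $\delta(v)$.

Send $v$ to the point $\iota(v)=(v,\delta(v))$ in the upper half-space model of $\mathbb H^{d+1}$. If $u$ and $v$ are adjacent then $\delta(u)$ is comparable to $\delta(v)$ and $|u-v|\leq\delta(v)$. Hence $\iota$ is Lipschitz.

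Suppose that $\iota(u)$ is within a fixed distance of $\iota(v)$. Then $u$ belongs to a $d$-simplex whose volume is comparable to $\delta(v)^d$ and which lies within distance $O(\delta(v))$ of $v$. The $d$-simplices have disjoint interiors, so there are boundedly many such $u$. It remains to compose $\iota$ with a quasiisometric embedding of $\mathbb H^{d+1}$ into a finite product of binary trees, which exists by \cite[Theorem 1.2]{BDS}.
\end{proof}

\begin{thebibliography}{DEMWW22}

\bibitem[AL91]{AL} W. Aiello and F. T. Leighton. Coding theory, hypercube embeddings, and fault tolerance. In \textit{Proceedings of the 3rd ACM Symposium on Parallel Algorithms and Architectures}, 1991.

\bibitem[Bak94]{BAK} B. S. Baker. Approximation algorithms for NP-complete problems on planar graphs. \textit{J. ACM} 41, 1994.

\bibitem[BCLR92]{BCLR} S. N. Bhatt, F. R. K. Chung, F. T. Leighton and A. L. Rosenberg. Efficient embeddings of trees in hypercubes. \textit{SIAM J. Comput.} 21, 1992.

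\bibitem[BDS07]{BDS} S. Buyalo, A. Dranishnikov and V. Schroeder. Embedding of hyperbolic groups into products of binary trees. \textit{Invent. Math.} 169, 2007.

\bibitem[Ben65]{BEN} V. E. Bene\v{s}. \textit{Mathematical Theory of Connecting Networks and Telephone Traffic}. Academic Press, 1965.

\bibitem[Cha91]{CHAN} M. Y. Chan. Embedding of grids into optimal hypercubes. \textit{SIAM J. Comput.} 20, 1991.

\bibitem[DEG+21]{DEG} V. Dujmovi\'c, L. Esperet, C. Gavoille, G. Joret, P. Micek and P. Morin. Adjacency labelling for planar graphs (and beyond). \textit{J. ACM} 68, 2021.

\bibitem[DEMWW22]{DEMWW} V. Dujmovi\'c, L. Esperet, P. Morin, B. Walczak and D. R. Wood. Clustered 3-colouring graphs of bounded degree. \textit{Combin. Probab. Comput.} 31, 2022.

\bibitem[DMW17]{DMW} V. Dujmovi\'c, P. Morin and D. R. Wood. Layered separators in minor-closed graph classes with applications. \textit{J. Combin. Theory Ser. B} 127, 2017.

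\bibitem[DO95]{DO} G. Ding and B. Oporowski. Some results on tree decomposition of graphs. \textit{J. Graph Theory} 20, 1995.

\bibitem[Har64]{HAR} L. H. Harper. Optimal assignments of numbers to vertices. \textit{J. Soc. Indust. Appl. Math.} 12, 1964.

\bibitem[HM02]{HM} V. Heun and E. W. Mayr. Embedding graphs with bounded treewidth into their optimal hypercubes. \textit{J. Algorithms} 43, 2002.

\bibitem[KL07]{KL} R. Krauthgamer and J. R. Lee. The intrinsic dimensionality of graphs. \textit{Combinatorica} 27, 2007.

\bibitem[Lei92]{LEI} F. T. Leighton. \textit{Introduction to Parallel Algorithms and Architectures: Arrays, Trees, Hypercubes}. Morgan Kaufmann, 1992.

\bibitem[LNRS92]{LNRS} F. T. Leighton, M. J. Newman, A. G. Ranade and E. J. Schwabe. Dynamic tree embeddings in butterflies and hypercubes. \textit{SIAM J. Comput.} 21, 1992.

\bibitem[Nai24]{NAI} P. S. Nairne. Embedding relatively hyperbolic groups into products of binary trees. arXiv preprint, 2024.

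\bibitem[PT12]{PT} M. P\u{a}tra\c{s}cu and M. Thorup. The power of simple tabulation hashing. \textit{J. ACM} 59, 2012.

\bibitem[Rot26]{ROT} N. Rotbart. Tight B-trees for adjacency labeling. arXiv:2611.11444, 2026.

\end{thebibliography}

\end{document}
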